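# Optimal rates for goal-oriented adaptive FEM with maximum, equidistribution and bulk marking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helml, Innerberger and Praetorius proved that goal-oriented adaptive FEM converges, without a rate, for general marking strategies. For linear second-order elliptic problems we prove the optimal rate for maximum marking, for equidistribution marking, and for their weighted bulk marking up to a sharp parameter threshold. The result holds in every dimension $d\ge2$, for every polynomial degree, and with one bisection per marked simplex. For standard adaptive FEM it removes the logarithmic loss in a recent theorem of Li on maximum marking. The main tool is a new maximal inequality for error indicators along nested meshes.

## 1. Previous results and what is new

Let $\eta_\ell,\zeta_\ell$ be the primal and dual estimators on the $\ell$-th adaptive mesh, which has $N_\ell$ elements. Helml, Innerberger and Praetorius [HIP] prove $\eta_\ell\zeta_\ell\to0$ for general marking strategies. If the two estimators can decay at rates $s$ and $t$, the optimal statement is $\eta_\ell\zeta_\ell\lesssim N_\ell^{-(s+t)}$. The best rate results known to me are the following.

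* **Goal-oriented FEM.** The rate $s+t$ is known for Dörfler marking with a sufficiently small parameter [MS, BET, FPZ]. In two dimensions, a *modified* maximum strategy is instance optimal [IP], building on [DKS].
* **Standard FEM, bulk marking.** For the Poisson problem, Diening and Storn [DS] prove optimal rates for every bulk parameter $\theta<1$. The usual axioms of adaptivity do not imply this [DK].
* **Standard FEM, maximum marking.** For the Poisson problem, Li [Li] proves optimal rates if refinement creates interior nodes on the facets of marked elements. For linear elements in 3D this takes five generations of bisection. With one bisection he obtains $N_\ell^{-s}(1+\log\ell)^{2s}$, and he raises the question whether the extra bisections are essential.

Theorem 1 below gives the rate $s+t$ with no logarithm, no interior node property and no unspecified smallness condition, for operators that need not be symmetric. In particular, the extra bisections are not essential. I know of no earlier optimality result for equidistribution marking. The abstract setting of [HIP] also includes nonlinear problems, which are not treated here.

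## 2. Setting and results

### Meshes

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded polyhedral Lipschitz open set. Let $\mathcal T_0$ be a conforming triangulation satisfying the matching condition of [St], and let $\mathbb T$ be the set of its conforming newest vertex bisection refinements. We write $\mathcal T\le\mathcal T'$ if $\mathcal T'$ refines $\mathcal T$.

The mesh $\operatorname{refine}(\mathcal T,\mathcal M)$ is the coarsest conforming refinement in which each $T\in\mathcal M$ is bisected. Any fixed larger number of bisections is also allowed in Theorem 1. We use these facts from [St, CKNS]:

* The meshes are uniformly shape regular, and touching elements of a mesh have comparable size.
* The simplices of generation $jd$ form a mesh $\mathcal U_j\in\mathbb T$.
* *Overlay:* any $\mathcal T,\mathcal T'\in\mathbb T$ have a common refinement with at most $\#\mathcal T+\#\mathcal T'-\#\mathcal T_0$ elements.
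* *Closure:* if $\mathcal T_{k+1}=\operatorname{refine}(\mathcal T_k,\mathcal M_k)$, then $\#\mathcal T_L-\#\mathcal T_0\lesssim\sum_{k<L}\#\mathcal M_k$.

### The problem

On $H_0^1(\Omega)$ consider
$$a(v,w)=\int_\Omega (A\nabla v+b_1v)\cdot\nabla w+(b_2\cdot\nabla v+cv)w,\qquad F(w)=\int_\Omega f_0w+f_1\cdot\nabla w .$$
We assume that $a$ is coercive, $A$ is symmetric, $c\in L^\infty$ and $f_0\in L^2$. On each element of $\mathcal T_0$, the coefficients $A,b_1,b_2$ are Lipschitz and $f_1$ is in $H^1$. The goal $G$ has the same form as $F$, with data $g_0,g_1$.

Define $u,z$ by $a(u,\cdot)=F$ and $a(\cdot,z)=G$. Let $u_{\mathcal T},z_{\mathcal T}$ be their Galerkin approximations in the Lagrange space $X(\mathcal T)\subset H_0^1(\Omega)$ of fixed degree $p\ge1$. The dual problem has the same form as the primal one, so every statement about the primal problem also holds for the dual.

For a finite element function $v$, put
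$$r(v)=f_0+\operatorname{div}(A\nabla v+b_1v-f_1)-b_2\cdot\nabla v-cv$$
elementwise. On interior faces, let $r^\partial(v)$ be the sum of the two outward normal components of $f_1-A\nabla v-b_1v$. On $\partial\Omega$ set $r^\partial(v)=0$. With $h_T=|T|^{1/d}$, define
$$\eta(T;v)^2=h_T^2\|r(v)\|_{L^2(T)}^2+h_T\|r^\partial(v)\|_{L^2(\partial T)}^2 .$$
Write $\eta_{\mathcal T}(T)=\eta(T;u_{\mathcal T})$, $\eta_{\mathcal T}(\mathcal M)^2=\sum_{T\in\mathcal M}\eta_{\mathcal T}(T)^2$ and $\eta_{\mathcal T}=\eta_{\mathcal T}(\mathcal T)$. The dual estimator is $\zeta_{\mathcal T}$.

The following are standard [CKNS, CFPP, FPZ]:
$$\|\nabla(u-u_{\mathcal T})\|\lesssim\eta_{\mathcal T},\qquad |G(u)-G(u_{\mathcal T})|\lesssim\eta_{\mathcal T}\zeta_{\mathcal T},\qquad \eta_{\mathcal T'}\lesssim\eta_{\mathcal T}\ \text{ for }\mathcal T\le\mathcal T'. \tag{1}$$
Moreover, if $v\in X(\mathcal T)$ and $T$ is an element of $\mathcal T$ or a descendant of one, its children satisfy
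$$\eta(T_1;v)^2+\eta(T_2;v)^2\le2^{-1/d}\eta(T;v)^2. \tag{2}$$

The usual approximation norm is
$$\|u\|_s=\sup_{n\in\mathbb N}n^s\min\{\eta_{\mathcal T}:\mathcal T\in\mathbb T,\ \#\mathcal T-\#\mathcal T_0<n\},$$
and $\|z\|_t$ is defined likewise. Constants may depend on $\mathcal T_0$, $p$, the coefficients, the marking parameters, $s$ and $t$. They never depend on the refined meshes or on $F,G$.

### The algorithm

Set $\mathcal T_{\ell+1}=\operatorname{refine}(\mathcal T_\ell,\mathcal M_\ell)$ and $N_\ell=\#\mathcal T_\ell$, and stop if $\eta_\ell\zeta_\ell=0$. The combined indicator of [BET, HIP], normalized, is
$$\rho_\ell(T)^2=\eta_\ell(T)^2/\eta_\ell^2+\zeta_\ell(T)^2/\zeta_\ell^2 .$$
Each step uses one of the following rules. Each rule has its own fixed parameters, and the choice of rule may change from step to step.

**(M) Maximum marking**, $0<\theta\le1$. The set $\mathcal M_\ell$ is nonempty and
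$$\rho_\ell(\mathcal M_\ell)^2\ge\theta\,\#\mathcal M_\ell\,\max_T\rho_\ell(T)^2 .$$
This includes the classical set $\{T:\rho_\ell(T)^2\ge\theta\max\rho_\ell^2\}$ and all its nonempty subsets. With $\theta/4$ in place of $\theta$, it also includes taking equally many elements from the classical sets for $\eta_\ell$ and for $\zeta_\ell$.

**(E) Equidistribution**, $0<\theta<1$. The set $\mathcal M_\ell$ is the smaller of the two sets $\{T:\xi_\ell(T)^2\ge\theta\xi_\ell^2/N_\ell\}$, $\xi\in\{\eta,\zeta\}$.

**(B) Weighted bulk marking** [HIP]. Let $W:[0,1]^2\to[0,1]$ be continuous and nondecreasing in each variable, with $W(1,1)=1$ and $W(x,y)\le C_W\max\{x,y\}$. Let
$$0<\theta<\theta_W:=\min\{W(1,0),W(0,1)\}.$$
Up to a fixed factor, $\mathcal M_\ell$ has minimal cardinality subject to
$$W\big(\eta_\ell(\mathcal M_\ell)^2/\eta_\ell^2,\ \zeta_\ell(\mathcal M_\ell)^2/\zeta_\ell^2\big)\ge\theta .$$
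The rule of [MS] has $W=\max$ and $\theta_W=1$. The rule of [BET] has $W=(x+y)/2$ and $\theta_W=1/2$.

### Results

**Theorem 1.** Let $s,t>0$ and $\|u\|_s,\|z\|_t<\infty$. Then for all $\ell$,
$$|G(u)-G(u_\ell)|\lesssim\eta_\ell\zeta_\ell\lesssim\|u\|_s\|z\|_t\,N_\ell^{-(s+t)} .$$
If $\zeta$ is replaced by $\eta$ in the rules, which gives standard adaptive FEM, then $\eta_\ell\lesssim\|u\|_sN_\ell^{-s}$.

The hypothesis always holds for some $s,t>0$, by Lemma 10 applied to uniform refinement. So the theorem also contains plain convergence for these algorithms.

The case (M) rests on the following inequality.

**Theorem 2 (maximal inequality).** There is $\beta\in(0,1)$ with the following property. Let $\mathcal T^0\le\dots\le\mathcal T^L$ be any meshes in $\mathbb T$, and suppose $\eta_{\mathcal T^k}(T)\le\tau$ for all $k$ and all $T\in\mathcal T^k$. Then
$$\sum_{T\in\bigcup_k\mathcal T^k}\ \max_{k:\,T\in\mathcal T^k}\eta_{\mathcal T^k}(T)^2\ \lesssim\ \big(\tau^2\,\#\mathcal T^L\big)^{1-\beta}\,\eta_{\mathcal T^0}^{2\beta}.$$
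The constant is independent of $L$.

**Proposition 3 (sharpness).** For every $W$ as in (B) and every $\theta\in(\theta_W,1]$, the rate in Theorem 1 fails for some problem in our class.

The proof of Theorem 2 uses the Rademacher–Menshov dyadic decomposition of the sequence of meshes. Li applies this decomposition globally, which costs a logarithm. We apply it on the pieces of a nested dissection of the refinement tree. A piece of size $K$ costs a power of $\log K$, while the thinness of its boundary gains a power of $K$. We also borrow classical devices: multilevel frames (Oswald, Dahmen–Kunoth), exponential weights (Agmon, Combes–Thomas), separators (Lipton–Tarjan) and randomly shifted dyadic grids.

## 3. Multilevel coordinates

### Projections and a frame

For each interior Lagrange node $y$ of $\mathcal T$, choose an element $T_y\ni y$. Define $\Pi_{\mathcal T}v\in X(\mathcal T)$ by letting its value at $y$ be that of the $L^2(T_y)$-projection of $v$ onto polynomials of degree $\le p$. For all such choices, $\Pi_{\mathcal T}$ is a projection that is locally stable in $L^1$ and $L^2$. Fix $\Pi_j=\Pi_{\mathcal U_j}$ and put $\Pi_{-1}=0$.

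We use an index set $\mathcal I$ whose members $\lambda$ have a level $j_\lambda\ge0$ and a position $x_\lambda$. There are two kinds of indices.

* Each interior Lagrange node of each $\mathcal U_j$ is an index $\lambda$ of level $j$, located at that node. We let $\phi_\lambda$ be $2^{j(d/2-1)}$ times its nodal basis function.
* Each simplex $T$ of the infinite bisection forest is an index, with $j_T=\lceil\operatorname{gen}(T)/d\rceil$ and $x_T$ its barycenter. We put $\phi_T=0$.

A ball of radius $2^{-j}$ contains boundedly many indices of level $j$. Also $\|\phi_\lambda\|_{L^1}\lesssim2^{-j_\lambda(d/2+1)}$.

For sequences on $\mathcal I$, let $\|\cdot\|$ be the $\ell^2$ norm and $\|\mathbf x\|_w^2=\sum_\lambda w(\lambda)\mathbf x(\lambda)^2$. For finitely supported $\mathbf x$, let $S\mathbf x=\sum_\lambda\mathbf x(\lambda)\phi_\lambda$. For a finite element function $v$, define $Jv$ by
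$$(\Pi_j-\Pi_{j-1})v=\sum_{j_\lambda=j}(Jv)(\lambda)\phi_\lambda,$$
with $(Jv)(T)=0$ on simplices. If $v\in X(\mathcal U_i)$, then $Jv$ vanishes on levels above $i$. Hence $SJv=v$. Furthermore,
$$|(Jv)(\lambda)|\lesssim2^{j_\lambda(d/2+1)}\|v\|_{L^1(B(x_\lambda,C2^{-j_\lambda}))},\qquad \|Jv\|\lesssim\|\nabla v\|. \tag{3}$$

The first bound follows by scaling. For the second, extend $v$ by zero. For $T\in\mathcal U_j$, let $B_T=B(x_T,C2^{-j})$ with $C$ large. Then
$$\|v-\Pi_jv\|_{L^2(T)}\lesssim\inf_{q\text{ affine}}\|v-q\|_{L^2(B_T)}.$$
If $T$ does not touch $\partial\Omega$, this holds because $\Pi_jq=q$ on $T$. Otherwise $|B_T\setminus\Omega|\gtrsim|B_T|$, so $\|q\|_{L^2(B_T)}\lesssim\|v-q\|_{L^2(B_T)}$, and $L^2$ stability suffices. Splitting $v$ at frequency $2^j$ and applying the Bramble–Hilbert lemma to the low frequencies gives
$$\|Jv\|^2\lesssim\|v\|_{L^2}^2+\sum_j4^j\int\min\{1,16^{-j}|\xi|^4\}\,|\hat v(\xi)|^2\,d\xi\lesssim\|\nabla v\|^2 .$$

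### A distance and a kernel

Let $\delta(\lambda,\mu)$ be the hyperbolic distance between $(x_\lambda,2^{-j_\lambda})$ and $(x_\mu,2^{-j_\mu})$ in the upper half-space. Besides the triangle inequality, we need
$$|j_\lambda-j_\mu|\ln2\le\delta(\lambda,\mu),\qquad |x_\lambda-x_\mu|\le e^{\delta(\lambda,\mu)}2^{-j_\lambda}. \tag{4}$$
Conversely, $|x_\lambda-x_\mu|\le C2^{-\min(j_\lambda,j_\mu)}$ implies $\delta(\lambda,\mu)\le|j_\lambda-j_\mu|\ln2+C$. By (4), the number of indices in a $\delta$-ball is bounded in terms of its radius.

Let $\Sigma_j$ be the union of the faces of $\mathcal U_j$, and let $C_0$ be a large constant. Define a symmetric matrix $\kappa_0$ as follows. For $j=j_\lambda\le j_\mu=j+m$, it vanishes if $|x_\lambda-x_\mu|>C_02^{-j}$. Otherwise
$$\kappa_0(\lambda,\mu)=\begin{cases}2^{-md/2}&\text{if }\operatorname{dist}(x_\mu,\Sigma_j)\le C_02^{-j_\mu},\\ 2^{-m(d/2+1)}&\text{else.}\end{cases}$$

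Put $\pi_0(\lambda,\mu)=2^{(j_\lambda-j_\mu)(d-1)/2}\kappa_0(\lambda,\mu)$. Fix $\lambda$. On level $j_\lambda+m$ there are $O(2^{m(d-1)})$ entries of the first type and $O(2^{md})$ of the second. On level $j_\lambda-m$ there are $O(1)$ nonzero entries. On either level, the sum of $\pi_0(\lambda,\cdot)$ is therefore $O(2^{-m/2})$.

Let $\kappa=\kappa_0^3$ and $\pi=\pi_0^3$ be the matrix cubes. The diagonal entries of $\kappa_0$ and $\pi_0$ equal $1$, so the cubes dominate all lower powers entrywise. We have
$$\kappa(\lambda,\mu)^2=\pi(\lambda,\mu)\pi(\mu,\lambda),\qquad\sum_\mu\pi(\lambda,\mu)e^{\delta(\lambda,\mu)/4}\lesssim1, \tag{5}$$
and the same holds for $\kappa_0,\pi_0$. By Cauchy–Schwarz,
$$|\mathbf x|_\lambda:=\sum_\mu\kappa(\lambda,\mu)|\mathbf x(\mu)|\qquad\text{satisfies}\qquad|\mathbf x|_\lambda^2\lesssim\sum_\mu\pi(\mu,\lambda)\mathbf x(\mu)^2. \tag{6}$$

For a bounded function $\chi$ on $\mathcal I$, define
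$$\Gamma_\chi(\lambda)=\sum_\mu\pi(\lambda,\mu)|\chi(\lambda)-\chi(\mu)|^2 .$$
For $D\subset\mathcal I$, write $\Gamma_D=\Gamma_{1_D}$. This weight is concentrated near the boundary of $D$. By (6), every matrix with $|\mathbf B|\lesssim\kappa$ entrywise is bounded on $\ell^2$ and satisfies
$$\|\chi\mathbf B\mathbf x-\mathbf B\chi\mathbf x\|\lesssim\|\mathbf x\|_{\Gamma_\chi}. \tag{7}$$

Define $\mathbf A(\lambda,\mu)=a(\phi_\mu,\phi_\lambda)$ and $\mathbf P_{\mathcal T}=J\Pi_{\mathcal T}S$.

**Lemma 4.** Uniformly in $\mathcal T\in\mathbb T$:

(a) $|\mathbf A|\lesssim\kappa_0$, and $|\mathbf A(\lambda,\mu)-\mathbf A(\mu,\lambda)|\lesssim2^{-\min(j_\lambda,j_\mu)}\kappa_0(\lambda,\mu)$.

(b) $|\mathbf P_{\mathcal T}|\lesssim\kappa_0$.

(c) $|\eta(T;v)-\eta(T;v')|\lesssim|J(v-v')|_T$ for $T\in\mathcal T$ and $v,v'\in X(\mathcal T)$.

*Proof.* (a) Let $j=j_\lambda\le j_\mu=j+m$, with overlapping supports. Both entries are $\lesssim\|\phi_\lambda\|_{W^{1,\infty}}\|\phi_\mu\|_{W^{1,1}}\lesssim2^{-md/2}$. If $\operatorname{supp}\phi_\mu$ misses $\Sigma_j$, integrate by parts to remove all derivatives from $\phi_\mu$. This gives the bound $2^{j(d/2+1)}\|\phi_\mu\|_{L^1}\lesssim2^{-m(d/2+1)}$. In the difference of the two entries the principal part cancels, so both bounds gain a factor $2^{-j}$.

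(b) Write $\Pi=\Pi_{\mathcal T}$ and $i=j_\mu$. Let $\mathcal B$ be the set of elements of $\mathcal T$ on which $\phi_\mu$ is not a polynomial. Each of them contains $x_\mu$ and has level at most $i$. By the construction of $\Pi$,
$$\Pi\phi_\mu=\phi_\mu\quad\text{on every element that touches no member of }\mathcal B. \tag{8}$$
Let $i_0$ be the level of some member of $\mathcal B$, or $i_0=i$ if $\mathcal B=\emptyset$. By (8), $\Pi\phi_\mu$ is supported in $B(x_\mu,C2^{-i_0})$.

We claim that $\Pi\phi_\mu\in X(\mathcal U_{i_0+C})$. Elements touching $\mathcal B$ have level at most $i_0+C'$. If $i\le i_0+C'$, the claim follows from (8). Otherwise the elements containing $x_\mu$ are all coarser than $\mathcal U_i$, so they cover $\operatorname{supp}\phi_\mu$. Then $\Pi\phi_\mu$ vanishes on every element not touching $\mathcal B$, and the claim follows again.

Thus $(J\Pi\phi_\mu)(\lambda)$ vanishes unless $j_\lambda\le i_0+C$ and $|x_\lambda-x_\mu|\lesssim2^{-j_\lambda}$. By (3) and $L^1$ stability, it is $O(2^{(j_\lambda-i)(d/2+1)})$. This proves (b).

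(c) Let $\eta^\circ(T;\cdot)$ be the indicator with zero data, which is a seminorm. Since $v-v'=\sum_\mu J(v-v')(\mu)\,\Pi\phi_\mu$, it suffices to show $\eta^\circ(T;\Pi\phi_\mu)\lesssim\kappa_0(T,\mu)$. The left side vanishes unless $|x_T-x_\mu|\lesssim2^{-\min(j_T,j_\mu)}$. Put $m=|j_T-j_\mu|$.

If $j_\mu\ge j_T-C$, inverse estimates give the bound $h_T^{-d/2-1}\|\Pi\phi_\mu\|_{L^1}\lesssim2^{-m(d/2+1)}$.

If $j_\mu<j_T-C$, then $\Pi\phi_\mu=\phi_\mu$ on $T$ and its neighbors, by (8). The volume term is $O(2^{-m(d/2+1)})$. The jump term is $O(2^{-md/2})$, and it vanishes unless $T$ meets $\Sigma_{j_\mu}$. ∎

## 4. Two local estimates

Call $w:\mathcal I\to(0,1]$ *slowly varying* if $w(\lambda)\le e^{\varepsilon\delta(\lambda,\mu)}w(\mu)$ for all $\lambda,\mu$. The constant $\varepsilon\in(0,1/8]$ is fixed in the next proof.

**Lemma 5 (localized discrete reliability).** For each simplex $T$ there is a function $\gamma_T\ge0$ on $\mathcal I$ with the following properties. Every slowly varying $w$ satisfies
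$$\sum_\lambda\gamma_T(\lambda)w(\lambda)\lesssim w(T). \tag{9}$$
For all such $w$, all $D\subset\mathcal I$ and all $\mathcal T\le\mathcal T'$, the sequence $\mathbf x=J(u_{\mathcal T'}-u_{\mathcal T})$ satisfies
$$\|\mathbf x\|_{1_Dw}^2\lesssim\sum_{T\in\mathcal T\setminus\mathcal T'}\eta_{\mathcal T}(T)^2\sum_{\lambda\in D}\gamma_T(\lambda)w(\lambda)+\|\mathbf x\|_{\Gamma_D}^2. \tag{10}$$

It will matter that $\gamma_T$ does not depend on the meshes.

*Proof.* **Step 1: a mesh-independent majorant.** Fix $T$. For all meshes $\mathcal T\ni T$, the pair $(r,r^\partial)=(r(u_{\mathcal T})|_T,\,r^\partial(u_{\mathcal T})|_{\partial T})$ is a fixed affine function of at most $d+2$ polynomials. So it lies in a fixed space of bounded dimension.

Take a basis of this space that is orthonormal for the norm defining $\eta(T;\cdot)$. Let $(\bar r_T,\bar r_T^\partial)$ be the pointwise root of the sum of the squares of the basis functions. Then
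$$|r|\le\eta_{\mathcal T}(T)\bar r_T,\qquad|r^\partial|\le\eta_{\mathcal T}(T)\bar r^\partial_T,\qquad h_T^2\|\bar r_T\|^2_{L^2(T)}+h_T\|\bar r_T^\partial\|^2_{L^2(\partial T)}\lesssim1 .$$

For $\mu$ with $m=j_\mu-j_T\ge-C$ and $|x_\mu-x_T|\le C2^{-j_T}$, put
$$\gamma_T^0(\mu)=\Big(\int_T\bar r_T|\phi_\mu|+\int_{\partial T}\bar r_T^\partial|\phi_\mu|\Big)^2+2^{-m(d+2)}.$$
Put $\gamma^0_T(\mu)=0$ for all other $\mu$. We have $\|\phi_\mu\|_{L^2}^2\lesssim4^{-j_\mu}$ and $\|\phi_\mu\|_{L^2(\partial T)}^2\lesssim2^{-j_\mu}$, and the supports on one level have bounded overlap. So the sum of $\gamma_T^0$ over level $j_T+m$ is $O(2^{-m})$.

Define $\gamma_T(\lambda)=\sum_\mu\gamma_T^0(\mu)\pi(\mu,\lambda)$. By (5), $\sum_\lambda\gamma_T(\lambda)e^{\delta(T,\lambda)/4}\lesssim1$, which gives (9).

**Step 2: the equation for $\mathbf x$.** Let $R_T(v)=\int_Trv+\frac12\int_{\partial T}r^\partial v$, so that $F-a(u_{\mathcal T},\cdot)=\sum_{T\in\mathcal T}R_T$. In the definition of $\Pi=\Pi_{\mathcal T}$, choose $T_y\in\mathcal T\cap\mathcal T'$ whenever possible. For $v\in X(\mathcal T')$, we then have $\Pi v=v$ on all elements of $\mathcal T\cap\mathcal T'$. Galerkin orthogonality gives
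$$a(u_{\mathcal T'}-u_{\mathcal T},v)=\langle\mathbf g,Jv\rangle,\qquad\mathbf g(\mu):=\sum_{T\in\mathcal T\setminus\mathcal T'}R_T(\phi_\mu-\Pi\phi_\mu).$$

By (8), boundedly many $T$ contribute for each $\mu$, and each contributing pair lies in the range used to define $\gamma_T^0$. Inverse estimates give $|R_T(\Pi\phi_\mu)|\lesssim\eta_{\mathcal T}(T)2^{-m(d/2+1)}$. Hence
$$\mathbf g(\mu)^2\lesssim\sum_{T\in\mathcal T\setminus\mathcal T'}\eta_{\mathcal T}(T)^2\gamma_T^0(\mu).$$
With $\mathbf P=\mathbf P_{\mathcal T'}$, Lemma 4(b) and (6) yield
$$(\mathbf P^*\mathbf g)(\lambda)^2\lesssim\sum_{T\in\mathcal T\setminus\mathcal T'}\eta_{\mathcal T}(T)^2\gamma_T(\lambda). \tag{11}$$

Set $\mathbf B=\mathbf P^*\mathbf A\mathbf P+(I-\mathbf P)^*(I-\mathbf P)$. Then $|\mathbf B|\lesssim\kappa$. Since $\mathbf P\mathbf x=\mathbf x$, we have $\mathbf B\mathbf x=\mathbf P^*\mathbf g$. For finitely supported $\mathbf y$, coercivity of $a$ and (3) give
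$$\langle\mathbf B\mathbf y,\mathbf y\rangle\gtrsim\|\mathbf P\mathbf y\|^2+\|\mathbf y-\mathbf P\mathbf y\|^2\gtrsim\|\mathbf y\|^2 .$$

**Step 3: localization.** Let $\chi=1_D\sqrt w$. By the last inequality and (7),
$$\|\mathbf x\|_{1_Dw}^2=\|\chi\mathbf x\|^2\lesssim\|\mathbf B\chi\mathbf x\|^2\lesssim\|\chi\mathbf P^*\mathbf g\|^2+\|\mathbf x\|_{\Gamma_\chi}^2 .$$
Since $w\le1$,
$$|\chi(\lambda)-\chi(\mu)|\le\chi(\lambda)\big(e^{\varepsilon\delta(\lambda,\mu)/2}-1\big)+|1_D(\lambda)-1_D(\mu)| .$$
By (5), it follows that $\Gamma_\chi\le C\varepsilon^2\,1_Dw+2\Gamma_D$, with $C$ independent of $\varepsilon\le1/8$. Fix $\varepsilon$ so small that the first term can be absorbed on the left, and use (11). ∎

Put $\omega(\lambda)=2^{-j_\lambda/4}$ and $\widetilde\Gamma_D=\Gamma_D+1_D\omega$. Define the nonnegative quadratic form $Q_D(\mathbf x)=\langle\mathbf A1_D\mathbf x,1_D\mathbf x\rangle$.

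**Lemma 6 (localized Pythagoras identity).** Let $\mathcal T\le\mathcal T'\le\mathcal T''$, $\mathbf x=J(u_{\mathcal T'}-u_{\mathcal T})$ and $\mathbf y=J(u_{\mathcal T''}-u_{\mathcal T'})$. Then
$$\|1_D\mathbf x\|^2\lesssim Q_D(\mathbf x)+\|\mathbf x\|_{\Gamma_D}^2, \tag{12}$$
$$|Q_D(\mathbf x+\mathbf y)-Q_D(\mathbf x)-Q_D(\mathbf y)|\lesssim\|\mathbf x\|_{\widetilde\Gamma_D}\|\mathbf y\|_{\widetilde\Gamma_D}. \tag{13}$$

*Proof.* Let $\mathbf P=\mathbf P_{\mathcal T'}$. Then $\mathbf P\mathbf x=\mathbf x$, and $\mathbf P^*\mathbf A\mathbf y=0$ by Galerkin orthogonality. By (7), $\|1_D\mathbf x-\mathbf P1_D\mathbf x\|\lesssim\|\mathbf x\|_{\Gamma_D}$. The matrix $\mathbf A$ is bounded, and it is coercive on the range of $\mathbf P$. This gives (12).

The difference in (13) equals
$$2\langle\mathbf A1_D\mathbf y,1_D\mathbf x\rangle+\langle(\mathbf A-\mathbf A^*)1_D\mathbf x,1_D\mathbf y\rangle .$$
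By (4) and (5), $\sum_\mu\pi(\lambda,\mu)2^{-\min(j_\lambda,j_\mu)}\lesssim\omega(\lambda)$. So Lemma 4(a) and Cauchy–Schwarz bound the second term by $C\|\mathbf x\|_{1_D\omega}\|\mathbf y\|_{1_D\omega}$.

For the first term, write
$$\begin{aligned}\langle\mathbf A1_D\mathbf y,1_D\mathbf x\rangle&=\langle\mathbf A1_D\mathbf y,1_D\mathbf P\mathbf x\rangle-\langle\mathbf A\mathbf y,\mathbf P1_D\mathbf x\rangle\\&=\sum_{\lambda,\nu,\mu}\mathbf x(\lambda)\mathbf P(\nu,\lambda)\mathbf A(\nu,\mu)\mathbf y(\mu)\big[1_D(\nu)1_D(\mu)-1_D(\lambda)\big].\end{aligned}$$
Only triples on which $1_D$ is not constant contribute. For fixed $\lambda$, the sum of $\pi_0(\lambda,\nu)\pi_0(\nu,\mu)$ over these triples is at most
$$\sum_{\nu,\mu}\pi_0(\lambda,\nu)\pi_0(\nu,\mu)\big(|1_D(\lambda)-1_D(\nu)|+|1_D(\lambda)-1_D(\mu)|\big)\lesssim\Gamma_D(\lambda).$$
The same holds with $\lambda$ and $\mu$ exchanged. Lemma 4, the identity in (5) for $\kappa_0$, and Cauchy–Schwarz now give the bound $C\|\mathbf x\|_{\Gamma_D}\|\mathbf y\|_{\Gamma_D}$. ∎

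## 5. Proof of Theorem 2

Let $\mathcal F=\bigcup_k\mathcal T^k$ and $N=\#\mathcal F\le2\#\mathcal T^L$. Let $\mathbf x_k=J(u_{\mathcal T^k}-u_{\mathcal T^0})$ and $E=\max_k\eta_{\mathcal T^k}^2$. By (1) and (3), $E\lesssim\eta_{\mathcal T^0}^2$ and $\|\mathbf x_L\|^2\lesssim E$. Denote the left side in Theorem 2 by $H$. We may assume that $\tau>0$ is the largest indicator that occurs.

### Quadratic variation

For a seminorm $|\cdot|$, define
$$V_n(|\cdot|)=\max_{0=k_0\le\dots\le k_n=L}\ \sum_{i=1}^n|\mathbf x_{k_i}-\mathbf x_{k_{i-1}}|^2 .$$
Write $V_n(w)=V_n(\|\cdot\|_w)$. This is monotone in $n$ and $w$, and subadditive in $w$.

**Lemma 7 (Rademacher–Menshov).** If $|\cdot|^2=\sum_{i=1}^r|\cdot|_i^2$ for seminorms $|\cdot|_i$, then
$$\sum_{i=1}^rV_n(|\cdot|_i)\lesssim\ln^2(2rn)\,V_{rn}(|\cdot|).$$

*Proof.* The common refinement of the $r$ maximizing partitions has at most $rn$ intervals. Pad it with empty intervals to $2^l\le2rn$ intervals, and group these into dyadic blocks.

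Each interval of the $i$-th partition is a disjoint union of at most $2(l+1)$ blocks, and for fixed $i$ no block is used twice. With $\Delta_B$ the increment of $\mathbf x_k$ over a block $B$, we get $V_n(|\cdot|_i)\le2(l+1)\sum_B|\Delta_B|_i^2$. Sum over $i$. Each of the $l+1$ block sizes contributes at most $V_{rn}(|\cdot|)$ to $\sum_B|\Delta_B|^2$. ∎

### Partitions with thin boundaries

For a partition $\mathcal D$ of $\mathcal I$, let $D(\lambda)$ be the piece containing $\lambda$. Put
$$\partial_{\mathcal D}(\lambda)=\min\big\{j_\lambda\ln2,\ \delta(\lambda,\mathcal I\setminus D(\lambda))\big\},\qquad w_{\mathcal D}=e^{-\varepsilon\partial_{\mathcal D}} .$$
The function $\partial_{\mathcal D}$ is $1$-Lipschitz. This is clear within a piece, and for $\lambda,\mu$ in different pieces both values lie in $[0,\delta(\lambda,\mu)]$. So $w_{\mathcal D}$ is slowly varying. By (5),
$$\sum_{D\in\mathcal D}\widetilde\Gamma_D(\lambda)=2\sum_{\mu\notin D(\lambda)}\pi(\lambda,\mu)+\omega(\lambda)\lesssim w_{\mathcal D}(\lambda). \tag{14}$$

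**Lemma 8.** Let $\alpha=\varepsilon/(2d+2)$ and $2\le K\le N$. There is a partition $\mathcal D$ of $\mathcal I$ such that $\#(D\cap\mathcal F)\le K$ for all $D\in\mathcal D$, and
$$\sum_{T\in\mathcal F}w_{\mathcal D}(T)\lesssim NK^{-\alpha}.$$

*Proof.* For a shift $y\in[0,1)^d$, the cubes $y+2^{-j}(k+[0,1)^d)$ with $j\ge0$ and $k\in\mathbb Z^d$ form a forest. Attach each index $\lambda$ to the cube of level $j_\lambda$ that contains $x_\lambda$. Each cube carries at most $C_1$ indices. If $K<2C_1$, the partition into singletons works. So assume $K\ge2C_1$.

Process the cubes from the finest level occurring in $\mathcal F$ to the coarsest. Cut a cube from its parent if its remaining subtree carries at least $2^{-d-1}K$ members of $\mathcal F$. There are $O(N/K)$ cuts. Each resulting component carries at most $2^d2^{-d-1}K+C_1\le K$ members of $\mathcal F$. The components define $\mathcal D$.

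Let $n=\lfloor\log_2K/(2d+2)\rfloor$. Call $T\in\mathcal F$ *good* if:

1. $j_T\ge2n$;
2. the closed ball $B(x_T,2^{n-j_T})$ lies in one cube $Q$ of level $j_T-2n$;
3. $Q$ contains no cut cube of level at most $j_T+n$.

Let $T$ be good. By (4), every $\mu$ with $\delta(T,\mu)\le n\ln2$ is attached to a subcube of $Q$ of level at most $j_T+n$. That subcube lies in the component of $Q$. Hence $w_{\mathcal D}(T)\le2^{-\varepsilon n}$.

Condition 1 fails for $O(2^{2nd})$ simplices. For uniformly random $y$, a simplex satisfying 1 fails 2 with probability $O(2^{-n})$. Fix $y$ so that there are $O(2^{-n}N)$ such failures.

A given cut cube violates 3 for at most $3n+1$ cubes $Q$, and each such $Q$ belongs to $O(2^{2nd})$ simplices $T$. Since $N/K\ge1$, the number of simplices that are not good is
$$\lesssim2^{-n}N+(n+1)2^{2nd}N/K\lesssim2^{-n}N .$$
So the sum is $\lesssim2^{-\varepsilon n}N\lesssim NK^{-\alpha}$. ∎

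### Nested dissection

Fix an integer $K$ with $2\le K<N$. Put $K_m=K^{2^{m-1}}$ and $n_m=2K_m^2$, so that $n_{m+1}=K_{m+1}n_m$. Let $m_*\ge2$ be the first index with $K_{m_*}\ge N$.

Let $\mathcal D_{m_*}=\{\mathcal I\}$. For $1\le m<m_*$, let $\mathcal D_m$ be the common refinement of the partitions that Lemma 8 gives for $K_m,\dots,K_{m_*-1}$. Then $\mathcal D_m$ refines $\mathcal D_{m+1}$, and each of its pieces contains at most $K_m$ members of $\mathcal F$.

The weight $w_m=w_{\mathcal D_m}$ is the maximum of the weights of the individual partitions. Therefore
$$\sum_{T\in\mathcal F}w_m(T)\lesssim N\sum_{i\ge m}K_i^{-\alpha}\lesssim NK_m^{-\alpha}\qquad(m<m_*). \tag{15}$$

Let $\mathcal D_m^*$ consist of the pieces that meet $\mathcal F$. Define
$$v_1=\sum_{D\in\mathcal D_1^*}V_{n_1}(\widetilde\Gamma_D),\qquad v_m=\sum_{D\in\mathcal D_m^*}V_{n_m}(\Gamma_D)\quad(2\le m\le m_*).$$
Note that $v_{m_*}=0$.

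**Step 1: reduction to the boundaries.** By Lemma 4(c), $\eta_{\mathcal T^k}(T)\le\eta(T;u_{\mathcal T^0})+C|\mathbf x_k|_T$. By (2), $\sum_{T\in\mathcal F}\eta(T;u_{\mathcal T^0})^2\lesssim E$. Hence
$$H\lesssim E+\sum_{T\in\mathcal F}V_2(|\cdot|_T).$$
By (6), $\sum_{T\in D\cap\mathcal F}|\mathbf x|_T^2\lesssim\|\mathbf x\|_{1_D+\Gamma_D}^2$. Lemma 7 on each piece then gives
$$H\lesssim E+\ln^2K\sum_{D\in\mathcal D_1^*}V_{n_1}(1_D+\Gamma_D).$$

To bound $V_{n_1}(1_D)$, apply (12) to each increment of a maximizing partition. Then merge adjacent intervals in pairs until one interval remains. This takes $O(\ln K)$ rounds. By (13), each round changes the sum of the values of $Q_D$ by $O(V_{n_1}(\widetilde\Gamma_D))$. Thus
$$V_{n_1}(1_D)\lesssim\|1_D\mathbf x_L\|^2+\ln K\;V_{n_1}(\widetilde\Gamma_D).$$
Summing over the disjoint pieces, we obtain
$$H\lesssim E\ln^2K+v_1\ln^3K. \tag{16}$$

**Step 2: a recursion.** Let $m<m_*$ and $D'\in\mathcal D_{m+1}^*$. At most $K_{m+1}$ pieces $D\in\mathcal D_m^*$ lie in $D'$. The sum of their weights $\widetilde\Gamma_D$ is $\lesssim w_m$ on $D'$, by (14). Outside $D'$ it is at most $\Gamma_{D'}$, by definition. Lemma 7 gives
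$$v_m\lesssim\ln^2K_{m+1}\sum_{D'\in\mathcal D_{m+1}^*}V_{n_{m+1}}(1_{D'}w_m+\Gamma_{D'}).$$

For any $k_0\le\dots\le k_n$, the sets $\mathcal T^{k_{i-1}}\setminus\mathcal T^{k_i}$ are disjoint subsets of $\mathcal F$. So (10) implies, for every $n$,
$$V_n(1_{D'}w_m)\lesssim\tau^2\sum_{T\in\mathcal F}\sum_{\lambda\in D'}\gamma_T(\lambda)w_m(\lambda)+V_n(\Gamma_{D'}).$$
Sum over $D'$ and use (9) and (15). This gives
$$v_m\le C4^m\ln^2K\,\big(\tau^2NK^{-\alpha2^{m-1}}+v_{m+1}\big).$$
Iterating, with $v_{m_*}=0$, we find
$$v_1\le\tau^2NK^{-\alpha/2}\sum_{m\ge1}C^m2^{m(m+1)}(\ln K)^{2m}K^{-\alpha2^{m-2}} .$$
The elementary bound $x^{2m}e^{-bx}\le(2m/b)^{2m}$ shows that
$$(\ln K)^{2m}K^{-\alpha2^{m-2}}\le(8m/\alpha)^{2m}4^{-m^2}.$$
So the series is bounded independently of $K$, and (16) becomes
$$H\lesssim E\ln^2K+\tau^2NK^{-\alpha/2}\ln^3K. \tag{17}$$

**Step 3: choice of $K$.** Let $\beta=\alpha/4$ and $Z=N\tau^2/E$. Since $\tau^2\le E\le N\tau^2$, we have $1\le Z\le N$. If $Z\le4$, use the trivial bound $H\le N\tau^2$. Otherwise take $K=\lfloor Z/2\rfloor$ in (17). In both cases,
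$$H\lesssim N\tau^2Z^{-\beta}=(N\tau^2)^{1-\beta}E^\beta .$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 1

The next lemma is the estimator concentration of Diening and Storn. They prove it for the Poisson problem through fractional Sobolev stability of the Ritz projection [DS]. For our class of operators it follows from Lemma 5.

**Lemma 9.** Let $\sigma\in(0,1)$ and $\eta_{\mathcal T}>0$. There is $\mathcal G\subset\mathcal T$ with
$$\#\mathcal G\le C_\sigma(\|u\|_s/\eta_{\mathcal T})^{1/s},\qquad\eta_{\mathcal T}(\mathcal T\setminus\mathcal G)^2\le\sigma\eta_{\mathcal T}^2 .$$

*Proof.* By the definition of $\|u\|_s$, the overlay estimate and (1), there is $\mathcal T'\ge\mathcal T$ such that $\mathcal R=\mathcal T\setminus\mathcal T'$ satisfies
$$\eta_{\mathcal T'}\le\tfrac12\sqrt\sigma\,\eta_{\mathcal T},\qquad\#\mathcal R\le\#\mathcal T'-\#\mathcal T\le C_\sigma(\|u\|_s/\eta_{\mathcal T})^{1/s}.$$

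For $R>0$, let $\mathcal G=\{T\in\mathcal T:\delta(T,\mathcal R)\le R\}$. The weight $w=\min\{1,e^{\varepsilon(\delta(\cdot,\mathcal R)-R)}\}$ is slowly varying. Let $\mathbf x=J(u_{\mathcal T'}-u_{\mathcal T})$. By (5), (6) and Lemma 5 with $D=\mathcal I$,
$$\sum_{T\in\mathcal T\setminus\mathcal G}|\mathbf x|_T^2\le\sum_\lambda w(\lambda)|\mathbf x|_\lambda^2\lesssim\|\mathbf x\|_w^2\lesssim e^{-\varepsilon R}\eta_{\mathcal T}^2 .$$
Since $\mathcal T\setminus\mathcal G\subset\mathcal T'$, Lemma 4(c) gives
$$\eta_{\mathcal T}(\mathcal T\setminus\mathcal G)\le\eta_{\mathcal T'}+Ce^{-\varepsilon R/2}\eta_{\mathcal T}.$$
Choose $R$ large in terms of $\sigma$, and note that $\#\mathcal G\le C_R\#\mathcal R$. ∎

The next lemma is known. We recall the argument because we apply it to subsequences.

**Lemma 10.** Let $\vartheta\in(0,1]$. Suppose nested meshes satisfy $\vartheta\eta_{\mathcal T^k}^2\le\eta_{\mathcal T^k}(\mathcal T^k\setminus\mathcal T^{k+1})^2$ for $k<n$. Then $\eta_{\mathcal T^n}\le Cq^n\eta_{\mathcal T^0}$, where $C$ and $q<1$ depend on $\vartheta$ but not on the meshes.

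*Proof.* By (2), (3), (6) and Lemma 4(c), there is $q_0<1$ with
$$\eta_{\mathcal T^{k+1}}^2\le q_0\eta_{\mathcal T^k}^2+C\|\nabla(u_{\mathcal T^{k+1}}-u_{\mathcal T^k})\|^2 .$$
Feischl's theorem [Fe] states that, for nested Galerkin spaces,
$$\sum_{k<n}\|\nabla(u_{\mathcal T^{k+1}}-u_{\mathcal T^k})\|^2\le Cn^{1-\gamma}\|\nabla(u-u_{\mathcal T^0})\|^2,$$
where $C,\gamma>0$ depend only on the continuity and coercivity constants. We may take $\gamma\le1$. With (1), this gives
$$n\eta_{\mathcal T^n}^2\lesssim\sum_{k\le n}\eta_{\mathcal T^k}^2\lesssim n^{1-\gamma}\eta_{\mathcal T^0}^2 .$$
So the estimator halves after a fixed number of steps. Iterate and use (1). ∎

Now fix $\ell$ with $\eta_\ell\zeta_\ell>0$. For $k\le\ell$, put
$$n_k=\Big(\frac{\|u\|_s\|z\|_t}{\eta_k\zeta_k}\Big)^{1/(s+t)} .$$
By (1), $n_k\gtrsim1$. Let $\Theta=\max_{k\le\ell}N_k/n_k$, and let the maximum be attained at $k=L$. We must show that $\Theta\lesssim1$.

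The number $n_k$ is a weighted geometric mean of $(\|u\|_s/\eta_k)^{1/s}$ and $(\|z\|_t/\zeta_k)^{1/t}$, so it is at least the smaller of them. By Lemma 9, for each $k$ and $\sigma$ there are $\xi\in\{\eta,\zeta\}$ and $\mathcal G\subset\mathcal T_k$ with
$$\#\mathcal G\le C_\sigma n_k,\qquad\xi_k(\mathcal T_k\setminus\mathcal G)^2\le\sigma\xi_k^2. \tag{18}$$

### Steps using (E) or (B)

Consider (B). Since $\theta<\theta_W$, there is $\sigma_0>0$ such that $W(x,y)\ge\theta$ whenever $\max\{x,y\}\ge1-\sigma_0$. So the set $\mathcal G$ in (18) with $\sigma=\sigma_0$ satisfies the marking criterion, and $\#\mathcal M_k\lesssim n_k$.

Consider (E). By (18), at most $\sigma N_k/\theta$ elements outside $\mathcal G$ satisfy $\xi_k(T)^2\ge\theta\xi_k^2/N_k$.

In both cases, for every $\sigma\in(0,1)$,
$$\#\mathcal M_k\le(C_\sigma+C\sigma\Theta)\,n_k,$$
where $C$ is independent of $\sigma$.

Each such step satisfies $\vartheta\xi_k^2\le\xi_k(\mathcal M_k)^2$ for one of the two estimators. Here $\vartheta=1-\theta$ for (E) and $\vartheta=\theta/C_W$ for (B). Let $k_1<\dots<k_r<L$ be these steps. Apply Lemma 10 to the primal and dual subsequences and use (1). This gives $\eta_L\zeta_L\lesssim q^{r-i}\eta_{k_i}\zeta_{k_i}$. Hence $\sum_in_{k_i}\lesssim n_L$, and
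$$\sum_i\#\mathcal M_{k_i}\le(C_\sigma+C\sigma\Theta)\,n_L. \tag{19}$$

### Steps using (M)

Put $m_k=1/\max_T\rho_k(T)^2$. Taking $\sigma=1/2$ in (18) shows that $m_k\le2\#\mathcal G\lesssim n_k$. Such a lower bound on the largest indicator, together with a grouping by error size, is also used in [Li].

By (M), at least a fraction $\theta/2$ of the marked elements satisfy $\rho_k(T)^2\ge\theta/(2m_k)$. Each of these satisfies
$$\eta_k(T)^2\ge\theta\eta_k^2/(4m_k) \tag{20}$$
or its dual analogue. By symmetry, it suffices to count the marked elements that satisfy (20).

For $i,j\in\mathbb Z$, let $\mathcal K_{ij}$ be the set of steps $k<L$ that use (M) and satisfy
$$2^i\le\eta_k/\eta_L<2^{i+1},\qquad2^j\le m_k/n_L<2^{j+1}.$$
For $k\in\mathcal K_{ij}$, every $T\in\mathcal T_k$ has
$$\eta_k(T)^2\le\eta_k^2/m_k\le\tau^2:=4^{i+1}\eta_L^2/(2^jn_L).$$
An element satisfying (20) has $\eta_k(T)^2\gtrsim\tau^2$, and no simplex is marked twice.

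Apply Theorem 2 to the nested meshes $(\mathcal T_k)_{k\in\mathcal K_{ij}}$. The number of marked elements satisfying (20) in these steps is
$$\lesssim\tau^{-2}(\tau^2N_L)^{1-\beta}(4^i\eta_L^2)^\beta\lesssim N_L^{1-\beta}(2^jn_L)^\beta .$$
By (1), $\mathcal K_{ij}$ can contain a step $k$ only if $i\ge-C$ and $2^j\lesssim n_k/n_L\lesssim2^{-i/(s+t)}$. Summing the geometric series, first in $j$ and then in $i$, gives
$$\sum_{k<L,\ \text{rule (M)}}\#\mathcal M_k\lesssim N_L^{1-\beta}n_L^\beta=\Theta^{1-\beta}n_L. \tag{21}$$

### Conclusion

Insert (19) and (21) into the closure estimate and divide by $n_L$. Since $N_0\lesssim n_L$, we obtain
$$\Theta\le C_\sigma+C\sigma\Theta+C\Theta^{1-\beta}.$$
Choose $\sigma$ with $C\sigma\le1/2$. Since $\beta>0$, it follows that $\Theta\lesssim1$. Thus $N_\ell\lesssim n_\ell$, which is the asserted rate. The goal error bound is in (1).

The counting argument used no relation between the two problems. Taking $\zeta=\eta$ and $t=s$ therefore gives the statement on standard adaptive FEM. ∎

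## 7. Proof of Proposition 3

By symmetry, assume $\theta>W(0,1)$. Continuity and monotonicity of $W$ give $\vartheta>0$ such that every step satisfies
$$\vartheta\eta_\ell^2\le\eta_\ell(\mathcal M_\ell)^2. \tag{22}$$

Take $d=2$, $p=1$, no lower-order terms, and $f_1=g_1=0$. Let $\Omega$ have the two components $\Omega_1=(2,3)^2$ and $\Omega_2=(-1,1)^2$, and let $\mathcal T_0$ resolve the four quadrants of $\Omega_2$.

On $\Omega_1$, take $A=I$, $f_0=1$ and $g_0=0$.

On $\Omega_2$, take $f_0=0$ and Kellogg's checkerboard coefficient [Ke]. For any prescribed $\gamma\in(0,1)$, its contrast can be chosen so that the homogeneous equation has a nonzero solution $|x|^\gamma\varphi(x/|x|)$, with $\varphi$ smooth on each closed quadrant. Let $z$ be this function times a smooth radial cutoff equal to $1$ near the origin. Then $g_0=-\operatorname{div}(A\nabla z)$ is bounded.

Both $u$ and $z$ can be approximated in $H^1$ at rate $1/2$. For $u\in H^2(\Omega_1)$ this is classical, and for the point singularity $z$ see [GM]. The data are bounded, so efficiency of the estimators and an overlay with uniform meshes give $\|u\|_{1/2},\|z\|_{1/2}<\infty$. The rate in Theorem 1 would therefore mean $N_\ell\eta_\ell\zeta_\ell\lesssim1$.

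The primal problem lives on $\Omega_1$. By (22) and Lemma 10, $\eta_\ell\lesssim q^\ell$ with $q<1$ independent of $\gamma$. Also,
$$\eta_\ell^2\ge\sum_{T\in\mathcal T_\ell,\ T\subset\overline\Omega_1}|T|^2\ge1/N_\ell .$$

In two dimensions, one refinement step raises generations by at most two. So all elements of $\mathcal T_\ell$ have $h_T\gtrsim2^{-\ell}$. Scaling on an element at the origin gives $\zeta_\ell\gtrsim\|\nabla(z-z_\ell)\|\gtrsim2^{-\gamma\ell}$. Hence
$$N_\ell\eta_\ell\zeta_\ell\ge\zeta_\ell/\eta_\ell\gtrsim(2^{-\gamma}/q)^\ell ,$$
which is unbounded if $\gamma$ is small. ∎

Only (22) was used. So the same example shows that the smaller set in rule (E) cannot be replaced by the union of the two sets, although that rule converges by [HIP].

## References

* [BET] R. Becker, E. Estecahandy, D. Trujillo, *Weighted marking for goal-oriented adaptive finite element methods*, SIAM J. Numer. Anal. 49 (2011).
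* [CFPP] C. Carstensen, M. Feischl, M. Page, D. Praetorius, *Axioms of adaptivity*, Comput. Math. Appl. 67 (2014).
* [CKNS] J. M. Cascón, C. Kreuzer, R. H. Nochetto, K. G. Siebert, *Quasi-optimal convergence rate for an adaptive finite element method*, SIAM J. Numer. Anal. 46 (2008).
* [DK] L. Diening, C. Kreuzer, *On the threshold condition for Dörfler marking*, arXiv:2003.10940.
* [DKS] L. Diening, C. Kreuzer, R. Stevenson, *Instance optimality of the adaptive maximum strategy*, Found. Comput. Math. 16 (2016).
* [DS] L. Diening, J. Storn, *Optimal AFEM convergence for any bulk parameter smaller than one*, arXiv:2610.39719.
* [Fe] M. Feischl, *Inf-sup stability implies quasi-orthogonality*, Math. Comp. 91 (2022).
* [FPZ] M. Feischl, D. Praetorius, K. G. van der Zee, *An abstract analysis of optimal goal-oriented adaptivity*, SIAM J. Numer. Anal. 54 (2016).
* [GM] F. D. Gaspoz, P. Morin, *Convergence rates for adaptive finite elements*, IMA J. Numer. Anal. 29 (2009).
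* [HIP] V. Helml, M. Innerberger, D. Praetorius, *Plain convergence of goal-oriented adaptive FEM*, arXiv:2208.10143.
* [IP] M. Innerberger, D. Praetorius, *Instance-optimal goal-oriented adaptivity*, arXiv:1907.13035.
* [Ke] R. B. Kellogg, *On the Poisson equation with intersecting interfaces*, Applicable Anal. 4 (1974/75).
* [Li] Y. Li, *Rate optimality of AFEM with maximum marking*, arXiv:2611.03387.
* [MS] M. S. Mommer, R. Stevenson, *A goal-oriented adaptive finite element method with convergence rates*, SIAM J. Numer. Anal. 47 (2009).
* [St] R. Stevenson, *The completion of locally refined simplicial partitions created by bisection*, Math. Comp. 77 (2008).
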